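\documentclass[aps,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Nt}{N_\mathrm{t}}
\newcommand{\dt}{\delta\tau}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vo}{\mathbf o}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\mA}{\mathbf A}
\newcommand{\mG}{\mathbf G}
\newcommand{\mH}{\mathbf H}
\newcommand{\mK}{\mathbf K}
\newcommand{\mT}{\mathbf T}

\begin{document}

\title{Walker population control without population control bias
in full configuration interaction quantum Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In full configuration interaction quantum Monte Carlo (FCIQMC) the walker
number is regulated by feedback on an energy shift. The procedure of Yang,
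Pahl, and Brand, JCP \textbf{153}, 174103 (2020), keeps the population near a
chosen target, but leaves a systematic error that does not decrease with the
length of the run. We give a procedure that propagates exactly the target
number of walkers in every step and has no such error. The walkers share one
weight, the reference coefficient is held fixed by an additive correction, and
the shift follows this correction with a decreasing gain. For every
irreducible stoquastic Hamiltonian and every walker number, even a single
walker, we prove that the shift and the time-averaged coefficient vector
converge almost surely to the exact ground state energy and vector. Above an
explicit walker number the energy estimators obey a central limit theorem
centered on the exact energy. To leading order in the inverse walker number
their variances equal the linear-noise values for conventional FCIQMC. The
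results extend to Hamiltonians with a sign problem under additional
conditions. The proofs treat the full stochastic algorithm at finite time
step.
\end{abstract}

\maketitle

\section{Introduction}

Projector Monte Carlo methods give access to quantum ground states whose
coefficient vectors are far too long to store. In full configuration
interaction quantum Monte Carlo (FCIQMC) \cite{Booth2009} the vector $\vc$ is
represented by signed walkers, which spawn, die, and annihilate so that one
step multiplies $\vc$ by $1+\dt(S-\mH)$ on average. Here $\mH$ is the
Hamiltonian matrix, $\dt$ the time step, and $S$ the energy shift. The walker
number $N_\mathrm{w}=\|\vc\|_1$ sets the cost in memory and time, and has to
be controlled.

Yang, Pahl, and Brand \cite{Yang2020} improved the original control by adding
a restoring force to the shift update,
\begin{equation}\label{eq:YPB}
S_{n+1}=S_n-\frac{\zeta}{\dt}\ln\frac{N_\mathrm{w}^{(n+1)}}{N_\mathrm{w}^{(n)}}
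-\frac{\xi}{\dt}\ln\frac{N_\mathrm{w}^{(n+1)}}{\Nt}.
\end{equation}
With a scalar model and simulations they showed that the population then
fluctuates around the target $\Nt$, that overshoots are suppressed, and that
the standard error is unchanged. The population control bias is unchanged as
well. Its origin is seen by averaging the propagation step in the steady
state \cite{Vigor2015,Ghanem2021,Brand2022},
\begin{equation}\label{eq:bias}
(\mH-\langle S\rangle)\langle\vc\rangle=\operatorname{cov}(S,\vc).
\end{equation}
A shift that reacts to the population is correlated with it, and so
$\langle\vc\rangle$ fails to solve the eigenvalue equation. The error is
asymptotically of order $1/\Nt$, with slower decay observed over wide ranges
of $\Nt$ \cite{Brand2022}. A recent account describes it as unavoidable
\cite{Rimu2026}.

The standard remedy is to reweight each sample so as to undo the control over
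a number of preceding steps
\cite{Hetherington1984,Umrigar1993,Vigor2015,Ghanem2021,Brand2022}. This can
be combined with a strictly constant population \cite{Calandra1998}, and has a
mathematical theory \cite{Lagged}. At any finite reweighting depth a bias
remains. It decays exponentially with the depth, but the statistical error
grows, so the two have to be balanced.

In this work we show that the bias can be removed altogether at a fixed,
finite walker number. The walker number is set by a weight common to all
walkers, and the amplitude of the wave function is controlled by an
\emph{additive} term on one configuration. The shift is then no longer needed
for fast feedback and can be allowed to converge. The procedure improves on
Eq.~\eqref{eq:YPB} in two respects. The number of propagated walkers equals
$\Nt$ in every step, and long-time averages are exact
(Theorem~\ref{thm:exact}). Above a threshold walker number the error after
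$\Omega$ steps is of order $\Omega^{-1/2}$, with the conventional prefactor to
leading order in $1/\Nt$ (Theorem~\ref{thm:clt}). There is no reweighting
depth and no extrapolation in $\Nt$.

The ingredients have precedents. Fixing the coefficients of a reference space
and sampling the rest, following L\"owdin's partitioning \cite{Lowdin1962}, is
the basis of Ten-no's model space quantum Monte Carlo \cite{Tenno2013}, in
which the population is left free. Fixing the reference population through an
instantaneous shift is also in use \cite{Blunt2019,Ghanem2021}, but remains
subject to Eq.~\eqref{eq:bias}. Unbiased compression to a fixed size underlies
fast randomized iteration \cite{Lim2017}; see Ref.~\cite{Hajlasz2026} for
recent bounds on sparsified power methods. At a frozen shift our iteration is
a walker version of the linear solver of Weare and Webber \cite{Weare2023},
and Lemma~\ref{lem:stable}(a) is akin to their contraction analysis. The shift
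update and its analysis follow the methods of averaged stochastic
approximation \cite{Polyak1992,Benveniste1990}. For nonnegative matrices,
asymptotically exact results can also be obtained from a single walker, using
either its whole occupation history \cite{Benaim2015,Blanchet2014} or its
excursions from a reference state \cite{Glynn2018}. Our contribution is a
control for an interacting population of fixed size that provably combines
exactness with the statistical efficiency of FCIQMC. We are not aware of an
earlier procedure with these guarantees.

Section~\ref{sec:procedure} defines the procedure and
Sec.~\ref{sec:details} lists the assumptions. Convergence is proved in
Sec.~\ref{sec:dynamics}. Section~\ref{sec:fluct} treats the standard error and
the size of the threshold, and Sec.~\ref{sec:conclusion} concludes.
Appendix~\ref{app:global} shows that no prior energy estimate is needed for
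stoquastic Hamiltonians, and Appendix~\ref{app:ergodic} deals with nonlinear
averages and general observables.

\section{Walker population control with a fixed reference}
\label{sec:procedure}

Label the configurations $0,\dots,d-1$, with $0$ the reference and $\ve_i$ the
basis vectors. The state at step $n$ consists of a shift $S_n$ in an interval
$I=[S_-,S_+]$ and a sparse real vector $\va_n=(1,\vx_n)$. We start from
$\vx_0=0$ and any $S_0\in I$. One step has four parts.

\emph{1. Represent $\va_n$ by exactly $\Nt$ walkers.} Set the walker weight to
\begin{equation}
w_n=\|\va_n\|_1/\Nt .
\end{equation}
Round each entry of $\va_n/w_n$ at random to a neighboring integer, so that
the resulting vector $\vc$ satisfies
\begin{equation}\label{eq:round}
\|\vc\|_1=\Nt,\quad \EE\,\vc=\va_n/w_n,\quad
\operatorname{cov}(|c_i|,|c_j|)\le0
\end{equation}
for $i\ne j$. Pivotal sampling of the fractional parts of the moduli, taken in
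a fixed order, does this in one pass \cite{Pivotal}.

\emph{2. Propagate.} Apply an ordinary FCIQMC step with shift $S_n$ to $\vc$,
including annihilation, and call the result $\tilde\vc$.

\emph{3. Restore the reference coefficient.} Set
\begin{equation}\label{eq:anchor}
u_n=1-w_n\tilde c_0,\qquad \va_{n+1}=w_n\tilde\vc+u_n\ve_0 .
\end{equation}

\emph{4. Update the shift.} With $\Pi_I$ denoting the nearest point of $I$,
set
\begin{equation}\label{eq:shift}
S_{n+1}=\Pi_I\Bigl[S_n+\frac{\zeta_n}{\dt}\,u_n\Bigr].
\end{equation}

The gains $\zeta_n>0$ are deterministic and nonincreasing, with
\begin{equation}\label{eq:gain}
\frac1{\zeta_{n+1}}-\frac1{\zeta_n}\to0,\qquad
\sum_n\zeta_n^q<\infty\ \text{ for all }q>1 .
\end{equation}
An example is $\zeta_n\propto\ln(n+3)/(n+3)$. These conditions imply
$n\zeta_n\to\infty$, $\sum_n\zeta_n=\infty$, and
$\zeta_n-\zeta_{n+1}=o(\zeta_n^2)$.

Each walker contributes to at most two entries of $\tilde\vc$. Hence no stored
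vector ever has more than $2\Nt+1$ nonzero entries, and the population cannot
die out. An overbar will denote the average over $0\le n<\Omega$. The energy
estimators are the usual ones,
\begin{equation}
\overline S\qquad\text{and}\qquad
E_{\vy}=\frac{\vy\T\mH\overline\va}{\vy\T\overline\va},
\end{equation}
where $\vy$ is a trial vector. They require only the accumulation of scalars.

\section{Assumptions and sampling details}\label{sec:details}

Let $\mH$ be real and symmetric, with $d\ge2$, and write
\begin{equation}
\mH=\begin{pmatrix}H_{00}&\vb\T\\ \vb&\mK\end{pmatrix},\qquad
\mG(S)=(\mK-S)^{-1}.
\end{equation}
We assume that the lowest eigenvalue $E_0$ is simple and that the normalized
ground state has squared overlap $p>0$ with the reference. A unit vector
orthogonal to $\ve_0$ has squared overlap at most $1-p$ with the ground state.
The lowest eigenvalue $E_K$ of $\mK$ therefore obeys
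\begin{equation}\label{eq:gap}
E_K-E_0\ge p\,(E_1-E_0)>0,
\end{equation}
where $E_1$ is the first excited energy. We normalize the ground state as
$\bm\psi=(1,\bm\phi)$, so that $\bm\phi=-\mG(E_0)\vb$. We require
$S_-<E_0<S_+$.

Propagation uses the integer algorithm of Ref.~\cite{Booth2009}. A walker on
$i$ dies or is cloned with probability $\dt|H_{ii}-S|$, according as
$H_{ii}>S$ or $H_{ii}<S$. Independently, it selects $j\neq i$ with probability
$p_{ji}$ and spawns there with probability $\dt|H_{ji}|/p_{ji}$ and relative
sign $-\operatorname{sgn}H_{ji}$. Different walkers act independently. We take
$\dt$ small enough that
\begin{equation}
\dt\|\mH-S\|_2\le1\ \ (S\in I),\qquad \dt|H_{ji}|<p_{ji}
\end{equation}
for all nonzero off-diagonal elements. The offspring vector $\vo_i$ of a
positive walker on $i$, which includes the walker itself if it survives, has
mean $\mT\ve_i$ with $\mT=1+\dt(S-\mH)$. We denote its covariance matrix by
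$\bm\Gamma_i(S)$.

Let $\tilde\mK$ be obtained from $\mK$ by replacing each off-diagonal element
by minus its modulus, and let $\tilde E_K\le E_K$ be its lowest eigenvalue. We
consider three cases, each with its own threshold $N_*$. The matrix norm
$\|\cdot\|_1$ is the largest absolute column sum.
\begin{enumerate}
\item[(A)] $\mH$ is irreducible and stoquastic, i.e., $H_{ij}\le0$ for
$i\ne j$. Set $N_*=\|\mG(E_0)\|_1/\dt$.
\item[(B)] $S_+<\tilde E_K$. Set $N_*=\|(\tilde\mK-S_+)^{-1}\|_1/\dt$.
\item[(C)] $S_+<E_K$. Set $N_*=6d/[\dt(E_K-S_+)]$.
\end{enumerate}
Case (A) includes the real-space Bose--Hubbard model of Ref.~\cite{Yang2020}.
It needs no estimate of $E_0$: one may take $S_+=H_{00}$ and any $S_-$ below
the Gershgorin bound. Case (B) allows a mild sign problem. Case (C) allows
arbitrary signs, and by Eq.~\eqref{eq:gap} a suitable interval always exists.

Write $s_n=S_n-E_0$, and let $\EE_n$ be the expectation conditional on the
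history up to $(\va_n,S_n)$. The procedure obeys
\begin{equation}\label{eq:master}
\va_{n+1}-\va_n=\dt(S_n-\mH)\va_n+u_n\ve_0+\bm\eta_n,
\end{equation}
where $\bm\eta_n=w_n\tilde\vc-\mT\va_n$ satisfies $\EE_n\bm\eta_n=0$. We write
$\bm\eta_n'$ for its non-reference part. Conditioning on $\vc$ shows that its
covariance in the state $(\va,S)$ is
\begin{equation}\label{eq:cov}
\bm\Sigma(\va,S)=w\sum_i|a_i|\,\bm\Gamma_i(S)
+w^2\,\mT\operatorname{cov}(\vc)\,\mT .
\end{equation}
We have $\operatorname{tr}\bm\Gamma_i\le5/4$, $\|\mT\|_2\le2$, and
$\operatorname{var}c_i\le\min(|a_i|/w,1/4)$. It follows that
\begin{equation}\label{eq:trace}
\operatorname{tr}\bm\Sigma\le6\|\va\|_1^2/\Nt .
\end{equation}

Below, an unlabeled norm is the one-norm, and $C$ denotes constants that are
independent of $n$ and $\Omega$. Because $\|\tilde\vc\|\le3\Nt$ and
$\|\va_n\|\ge1$, every realization satisfies
\begin{equation}\label{eq:crude}
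\|\va_{n+1}\|+|u_n|+\|\bm\eta_n\|\le C\|\va_n\| .
\end{equation}

\section{Population dynamics}\label{sec:dynamics}

The control $u_n$ is strongly correlated with the population. In
Eq.~\eqref{eq:master}, however, it multiplies a fixed vector and produces no
covariance term. The only product of fluctuating quantities is $S_n\va_n$,
which is harmless if the shift converges. This leads to the main result.

\begin{theorem}\label{thm:exact}
Let $\Nt\ge1$ be arbitrary in cases (A) and (B), and let $\Nt>N_*$ in case
(C). Then, with probability one,
\begin{equation}
\lim_{n\to\infty}S_n=E_0,\qquad
\lim_{\Omega\to\infty}\overline\va=\bm\psi .
\end{equation}
In particular $\overline S\to E_0$, and $E_\vy\to E_0$ whenever
$\vy\T\bm\psi\ne0$.
\end{theorem}

We illustrate the mechanism in a solvable model before giving the proof.

\subsection{Two configurations and one walker}

Take $H_{00}=0$, $H_{01}=-J<0$, $H_{11}=U$, and $\Nt=1$, and freeze the shift
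at a value with $0<\theta\equiv1-\dt(U-S)<1$. The single coefficient $x$ moves
to $x+1$ with probability $(\dt J+\theta x)/(1+x)$ and is otherwise reset to
zero. Its stationary probabilities therefore obey
\begin{equation}
P_{x+1}=P_x\,\theta\,\frac{x+\dt J/\theta}{x+1}.
\end{equation}
This is a negative binomial distribution with mean
$\dt J/(1-\theta)=J/(U-S)$. The mean correction is
$\langle u\rangle=-\dt[S+J^2/(U-S)]$. It vanishes precisely when $S$ solves
the secular equation $S(S-U)=J^2$, although only one walker is present.

\subsection{Stability of the walker weight}

Since the walker number is fixed, any instability would appear in the weight.
We call the procedure \emph{$q$-stable} if there are a norm $V$ and constants
$0<r<1$ and $\beta$ such that
\begin{equation}\label{eq:drift}
\EE_nV(\vx_{n+1})^q\le rV(\vx_n)^q+\beta
\end{equation}
for every $\vx_n$ and every $S_n\in I$. Then
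$\sup_n\EE\|\va_n\|^q<\infty$.

By Jensen's inequality, $q$-stability implies stability for all exponents
between $1$ and $q$. It also implies $(q+\epsilon)$-stability for some
$\epsilon>0$. Indeed, Eq.~\eqref{eq:crude} gives
$V(\vx_{n+1})\le\Lambda(1+V)$ with $V=V(\vx_n)$ and a constant $\Lambda$, so
\begin{equation}\label{eq:boost}
\EE_nV(\vx_{n+1})^{q+\epsilon}\le
\Lambda^\epsilon(1+V)^\epsilon(rV^q+\beta).
\end{equation}
The leading coefficient $r\Lambda^\epsilon$ is below one for small $\epsilon$.

\begin{lemma}\label{lem:stable}
(a) In case (B) the procedure is $1$-stable for all $\Nt\geq1$ and $2$-stable
for $\Nt>N_*$. (b) In case (C) it is $2$-stable for $\Nt>N_*$.
\end{lemma}

\begin{proof}
(a) The matrix $\tilde\mK-S_+$ is positive definite with nonpositive
off-diagonal elements, so its inverse is entrywise nonnegative. The vector
$\mathbf v=(\tilde\mK-S_+)^{-1}(1,\dots,1)\T$ is thus positive, with largest
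entry $R=N_*\dt$. Define $V(\vx)=\sum_{i\ge1}v_i|x_i|$, and apply $V$ to full
vectors by ignoring entry $0$.

For $i\ge1$ we have $H_{ii}\ge\tilde E_K>S$, so only reference walkers can be
cloned. Hence $V(\vo_i)\le2R$ for all $i$. The means $t_i=\EE V(\vo_i)$ are
$t_0=\dt V(\vb)$ and
\[
t_i=v_i+\dt[(S-\tilde\mK)\mathbf v]_i\le v_i-\dt\qquad(i\ge1).
\]
Annihilation can only lower $V$. Thus $V(\vx_{n+1})\le Y$, where $Y$ is $w_n$
times the sum of $V(\vo)$ over all walkers. Its conditional mean is
\[
\mu=\sum_i|a_i|t_i\le V(\vx_n)-\dt\|\vx_n\|+t_0 .
\]
Since $\|\vx\|\ge V(\vx)/R$, this proves $1$-stability.

Next we use the independence of the walkers, the nonpositive covariances in
Eq.~\eqref{eq:round}, and $\operatorname{var}c_i\le|a_i|/w_n$. They give
\[
\operatorname{var}Y\le w_n\sum_i|a_i|
\bigl[\operatorname{var}V(\vo_i)+t_i^2\bigr]\le2Rw_n\mu .
\]
Therefore
\begin{align*}
(\EE_nY^2)^{1/2}&\le\mu+Rw_n\\
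&\le V(\vx_n)-\Bigl(\dt-\frac R{\Nt}\Bigr)\|\vx_n\|+t_0+\frac R{\Nt},
\end{align*}
which proves $2$-stability for $\Nt>R/\dt$.

(b) Let $V=\|\vx_n\|_2$ and $\gamma=\dt(E_K-S_+)\in(0,1]$. The eigenvalues of
$1+\dt(S-\mK)$ lie in $[0,1-\gamma]$. With Eq.~\eqref{eq:trace} and
$\|\va\|_1^2\le d\|\va\|_2^2$ we obtain
\[
\EE_n\|\vx_{n+1}\|_2^2\le[(1-\gamma)V+\dt\|\vb\|_2]^2+\frac{6d}{\Nt}(1+V^2).
\]
For $\Nt>N_*$ the coefficient of $V^2$ is smaller than
$(1-\gamma)^2+\gamma\le1$.
\end{proof}

\subsection{Convergence of the shift and the coefficient vector}

\begin{lemma}\label{lem:conv}
Let $S_+<E_K$. If the procedure is $1$-stable, then $S_n\to E_0$ and
$\overline\va\to\bm\psi$ almost surely, from any bounded initial state. If it
is $2$-stable, then also $\EE s_n^2\le C\zeta_n$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:boost} the procedure is $q$-stable for some $q\in(1,2]$. In
the $2$-stable case take $q=2$. The non-reference rows of
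Eq.~\eqref{eq:master} give
\[
\vx_n=\mG(S_n)\bigl[-\vb+(\vx_n-\vx_{n+1}+\bm\eta_n')/\dt\bigr].
\]
Inserting this into the reference row yields
\begin{equation}\label{eq:u}
u_n=\dt F(S_n)+\vb\T\mG(S_n)(\vx_n-\vx_{n+1})+m_n,
\end{equation}
where $\EE_nm_n=0$ and
\begin{equation}\label{eq:F}
F(S)=H_{00}-S-\vb\T\mG(S)\vb .
\end{equation}
We have $F(E_0)=0$ and $F'=-1-\|\mG\vb\|_2^2\le-1$. Hence
$s_nF(S_n)\le-s_n^2$.

Put $z=\zeta_nu_n/\dt$. The interval $I$ is bounded and contains $E_0$.
Treating $|z|\le1$ and $|z|>1$ separately, we find
\[
s_{n+1}^2\le s_n^2+2s_nz+C|z|^q,\quad |s_{n+1}-s_n|\le C|z|^{q-1}.
\]
The function $\bm\ell(S)=2(S-E_0)\mG(S)\vb/\dt$ is Lipschitz on $I$. Define
\[
L_n=s_n^2+\zeta_n\bm\ell(S_n)\T\vx_n .
\]
By Eq.~\eqref{eq:u},
\begin{align*}
L_{n+1}-L_n\le{}&-2\zeta_ns_n^2+2\zeta_ns_nm_n/\dt+C|z|^q\\
&+[\zeta_{n+1}\bm\ell(S_{n+1})-\zeta_n\bm\ell(S_n)]\T\vx_{n+1}.
\end{align*}
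The last term is at most $C(\zeta_n^2+\zeta_n|z|^{q-1})\|\va_n\|$. With
Eq.~\eqref{eq:crude} we arrive at
\begin{equation}\label{eq:lyap}
\EE_nL_{n+1}\le L_n-2\zeta_ns_n^2+C\zeta_n^q\|\va_n\|^q .
\end{equation}

Thus $L_n+\sum_{j<n}(2\zeta_js_j^2-C\zeta_j^q\|\va_j\|^q)$ is a
supermartingale. Its negative part has bounded expectation, so it converges
almost surely. The series $\sum_j\zeta_j^q\|\va_j\|^q$ has finite expectation
and converges too. In particular $\zeta_n\|\va_n\|\to0$ and $L_n-s_n^2\to0$.
It follows that $\sum_j\zeta_js_j^2<\infty$ and that $s_n^2$ converges. The
limit is zero because $\sum_j\zeta_j=\infty$.

For the vector, write the non-reference rows of Eq.~\eqref{eq:master} as
\begin{equation}\label{eq:xerr}
\vx_n-\bm\phi=\mG(E_0)\Bigl[s_n\vx_n
+\frac{\vx_n-\vx_{n+1}+\bm\eta_n'}{\dt}\Bigr]
\end{equation}
and average over $n$. Martingale differences with bounded $q$th moments
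average to zero almost surely (Ref.~\cite{Hall1980}, Theorem~2.18), which
disposes of $\bm\eta_n'$. The differences $\vx_n-\vx_{n+1}$ telescope, and
$\vx_\Omega/\Omega\to0$ by the Borel--Cantelli lemma. The same martingale law,
applied to $V(\vx_{n+1})-\EE_nV(\vx_{n+1})$, together with
Eq.~\eqref{eq:drift} for exponent one, gives
$\limsup\overline{V(\vx)}\le\beta/(1-r)$. Since $s_n\to0$, the average of
$s_n\vx_n$ tends to zero as well. Hence $\overline\va\to\bm\psi$.

Finally let $q=2$. We have
\[
|L_n-s_n^2|\le C\zeta_n|s_n|\|\va_n\|\le\tfrac12s_n^2+C\zeta_n^2\|\va_n\|^2 .
\]
Equation~\eqref{eq:lyap} then gives
$\EE L_{n+1}\le(1-\zeta_n)\EE L_n+C\zeta_n^2$. For large $n$ we have
$\zeta_n\le1$ and $\zeta_{n+1}\ge\zeta_n-\zeta_n^2/2$. Induction yields
$\EE L_n\le C\zeta_n$, and so $\EE s_n^2\le C\zeta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Cases (B) and (C) follow from Lemmas~\ref{lem:stable} and \ref{lem:conv}. In
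case (A) the shift may exceed $E_K$, where the weight is unstable.
Appendix~\ref{app:global} shows that nevertheless $\limsup S_n\le E_0$ almost
surely. Choose $S_*$ with $E_0<S_*<\min(E_K,S_+)$. For each $n_0$ consider the
modified run in which $S_n$ is projected onto $[S_-,S_*]$ for $n\ge n_0$. Its
state at step $n_0$ is bounded by Eq.~\eqref{eq:crude}. From then on it falls
under case (B), because $\tilde\mK=\mK$, and so it converges. Driven by the
same random numbers, it coincides with the original run on the event that
$S_n<S_*$ for all $n\ge n_0$. The probability of this event tends to one as
$n_0\to\infty$.
\end{proof}

\section{Fluctuations in equilibrium}\label{sec:fluct}

\subsection{Standard error of the energy estimators}

It remains to see whether exactness is paid for with a larger statistical
error. For $\vy\T\bm\psi\ne0$ define
\begin{equation}
\mathbf g_S=-\frac{\bm\psi}{\dt\,\bm\psi\T\bm\psi},\qquad
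\mathbf g_\vy=\mathbf g_S+\frac{\vy}{\dt\,\vy\T\bm\psi}.
\end{equation}

\begin{theorem}\label{thm:clt}
Let $\Nt>N_*$ in case (A), (B), or (C). There is a finite covariance matrix
$\bm\Sigma_{\Nt}$, independent of the gains and of $S_0$, such that in
distribution as $\Omega\to\infty$
\begin{subequations}\label{eq:clt}
\begin{align}
\sqrt\Omega\,(\overline S-E_0)&\to
\mathcal N(0,\mathbf g_S\T\bm\Sigma_{\Nt}\mathbf g_S),\\
\sqrt\Omega\,(E_\vy-E_0)&\to
\mathcal N(0,\mathbf g_\vy\T\bm\Sigma_{\Nt}\mathbf g_\vy).
\end{align}
\end{subequations}
For fixed $\mH$ and $\dt$,
\begin{equation}\label{eq:Gamma}
\lim_{\Nt\to\infty}\Nt\bm\Sigma_{\Nt}=\bm\Gamma\equiv
\|\bm\psi\|_1\sum_i|\psi_i|\,\bm\Gamma_i(E_0).
\end{equation}
\end{theorem}

\begin{proof}
Case (A) reduces to case (B) as in the proof of Theorem~\ref{thm:exact}, with
$S_*$ so close to $E_0$ that $\Nt>\|\mG(S_*)\|_1/\dt$. The limit law found
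below does not depend on $n_0$. We may therefore assume $S_+<E_K$ and
$(2+\epsilon)$-stability. We first show that
\begin{equation}\label{eq:linear}
\dt(\mH-E_0)\overline\va=\dt\,\overline s\,\bm\psi+\overline{\bm\eta}
+o_P(\Omega^{-1/2}),
\end{equation}
where $o_P$ refers to convergence in probability. Sum Eq.~\eqref{eq:master}
over $n<\Omega$. The boundary term has bounded mean norm, so it suffices that
$\sum u_n$ and $\sum s_n(\vx_n-\bm\phi)$ be $o_P(\sqrt\Omega)$.

Since $S_n$ tends to an interior point of $I$, the projection in
Eq.~\eqref{eq:shift} acts only finitely often. Up to an almost surely bounded
term, $\sum_{n<\Omega}u_n/\dt$ therefore equals
\[
\sum_{n<\Omega}\frac{s_{n+1}-s_n}{\zeta_n}
=\frac{s_\Omega}{\zeta_\Omega}-\frac{s_0}{\zeta_0}
-\sum_{n=1}^{\Omega}s_n\Bigl(\frac1{\zeta_n}-\frac1{\zeta_{n-1}}\Bigr).
\]
By Lemma~\ref{lem:conv}, $\EE|s_n|\le C\zeta_n^{1/2}$. Also
$\sum_{n=1}^\Omega\zeta_n^{1/2}(\zeta_n^{-1}-\zeta_{n-1}^{-1})
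\le2\zeta_\Omega^{-1/2}$. The mean modulus of the displayed expression is thus
at most $C\zeta_\Omega^{-1/2}=o(\sqrt\Omega)$.

For the second sum, multiply Eq.~\eqref{eq:xerr} by $s_n$. We use
$\sum_{n<\Omega}\zeta_n=o(\sqrt\Omega)$, which follows from
$\sum\zeta_n^2<\infty$. There are three contributions.

(i) Let $h_n=\EE[s_n^2V(\vx_n)]$. From
$|s_{n+1}^2-s_n^2|\le C\zeta_n\|\va_n\|$, $1$-stability, and
Lemma~\ref{lem:conv} we get $h_{n+1}\le rh_n+C\zeta_n$. As
$\zeta_{n+1}/\zeta_n\to1$, this implies $h_n\le C\zeta_n$. Hence
$\EE\|\sum s_n^2\vx_n\|=o(\sqrt\Omega)$.

(ii) Summation by parts turns $\sum s_n(\vx_n-\vx_{n+1})$ into boundary terms
and $\sum(s_{n+1}-s_n)\vx_{n+1}$. The mean norm is at most
$C+C\sum\zeta_n=o(\sqrt\Omega)$.

(iii) The martingale $\sum s_n\bm\eta_n'$ has mean square at most
$C\sum\EE[s_n^2\|\va_n\|^2]$. This is $o(\Omega)$, because $s_n$ is bounded
and tends to zero while $\|\va_n\|^2$ is uniformly integrable.

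This proves Eq.~\eqref{eq:linear}. Multiply it by $\bm\psi\T$ and by $\vy\T$,
and use $\overline\va\to\bm\psi$ and
$\EE\|\overline{\bm\eta}\|^2\le C/\Omega$. Up to $o_P(\Omega^{-1/2})$ the
result is
\begin{equation}\label{eq:errors}
\overline S-E_0=\mathbf g_S\T\overline{\bm\eta},\qquad
E_\vy-E_0=\mathbf g_\vy\T\overline{\bm\eta}.
\end{equation}
By Appendix~\ref{app:ergodic}, the chain $\va_n$ with the shift frozen at
$E_0$ has a unique stationary law $\pi$. Moreover, in the actual run the time
average of $\bm\Sigma(\va_n,S_n)$ converges in probability to
\begin{equation}\label{eq:SigmaN}
\bm\Sigma_{\Nt}=\EE_\pi\bm\Sigma(\va,E_0).
\end{equation}
The bounded moments of order $2+\epsilon$ give the Lindeberg condition. The
martingale central limit theorem (Ref.~\cite{Hall1980}, Corollary~3.1) now
yields Eq.~\eqref{eq:clt}.

In the frozen chain,
\begin{equation}\label{eq:frozen}
\vx_{n+1}-\bm\phi=[1+\dt(E_0-\mK)](\vx_n-\bm\phi)+\bm\eta_n' .
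\end{equation}
The quantity $D=\EE_\pi\|\vx-\bm\phi\|_2^2$ is finite by $2$-stability.
Stationarity and Eq.~\eqref{eq:trace} give
\[
\dt(E_K-E_0)D\le12d\,(\|\bm\psi\|_2^2+D)/\Nt .
\]
Thus $\va\to\bm\psi$ in mean square under $\pi$ as $\Nt\to\infty$. After
multiplication by $\Nt$, the mean of the first term in Eq.~\eqref{eq:cov}
tends to $\bm\Gamma$. The second term is positive semidefinite and, after the
same multiplication, has trace at most $d\|\va\|_1^2/\Nt$. This proves
Eq.~\eqref{eq:Gamma}.
\end{proof}

For $\Nt>N_*$ the proofs use the summability in Eq.~\eqref{eq:gain} only with
$q=2$. The gains $\zeta_n\propto(n+1)^{-\alpha}$ with $1/2<\alpha<1$ are then
admissible too.

\subsection{Comparison with control through the shift}

Express conventional FCIQMC in the variable $\va=\|\bm\psi\|_1\vc/\Nt$. It
then obeys Eq.~\eqref{eq:master} with $u_n=0$, and its noise covariance at the
fixed point $(\bm\psi,E_0)$ is $\bm\Gamma/\Nt$. The linear-noise approximation
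uses this covariance and replaces $s_n\va_n$ by $s_n\bm\psi$. For any $\zeta$
and $\xi$ for which the linearized dynamics is stable, time averaging gives
Eq.~\eqref{eq:linear} and hence Eq.~\eqref{eq:errors}. The squared standard
errors in this approximation are
\begin{equation}
\frac{\mathbf g\T\bm\Gamma\mathbf g}{\Nt\,\Omega},\qquad
\mathbf g=\mathbf g_S\ \text{or}\ \mathbf g_\vy .
\end{equation}
They do not depend on $\zeta$ or $\xi$, in line with the data of
Ref.~\cite{Yang2020} and the scalar model of Ref.~\cite{Brand2022}. By
Eq.~\eqref{eq:Gamma} the new procedure attains the same values to leading
order. The difference lies in the limit $\Omega\to\infty$ at fixed $\Nt$: the
conventional error levels off at the bias, whereas the error in
Eq.~\eqref{eq:clt} goes to zero.

\subsection{Size of the threshold}

In case (A) the threshold has a simple meaning. Expanding $\mG(E_0)$ in a
geometric series shows that $N_*$ is the largest expected number of walker
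steps taken by one walker and all its descendants, at shift $E_0$, when the
reference absorbs every walker that reaches it. The dimension $d$ does not
enter explicitly.

As an illustration, take the Bose--Hubbard ring with $M\ge3$ sites at unit
filling, hopping $J$, interaction $U$, and the reference with one boson per
site. Then $E_0<0$ and $H_{ii}\ge U$ for $i\ge1$. Since
$\sqrt{n_i(n_j+1)}\le(n_i+n_j+1)/2$, the moduli of the off-diagonal elements
in each column sum to at most $3JM$. In the strong-coupling regime $U\ge6JM$,
diagonal dominance gives $\|\mG(E_0)\|_1\le2/U$. With $\dt=1/(UM^2)$ this
means $N_*\le2M^2$, whereas $d=\binom{2M-1}{M}$.

In general, however, $N_*\ge1/[\dt(E_K-E_0)]$, which is large when the
reference carries little of the ground state. At fixed $U/J$ one must expect
$N_*$ to grow exponentially with system size. Below the threshold
Theorem~\ref{thm:exact} still holds in cases (A) and (B), but convergence may
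be slow, and finite-depth reweighting may give a smaller error in a run of
given length. In case (C) our sufficient threshold exceeds $d$. That case
shows that signs are no obstacle in principle to exactness at finite $\Nt$,
but it does not alleviate the sign problem \cite{Spencer2012}.

\section{Conclusion}\label{sec:conclusion}

Controlling the walker population does not have to bias FCIQMC. With a common
walker weight, an additive correction on the reference, and a shift update of
decreasing gain, the number of propagated walkers is constant and long-time
averages are exact. For irreducible stoquastic Hamiltonians this holds for
every walker number and without a prior estimate of the energy. Above an
explicit threshold the errors are asymptotically Gaussian, and to leading
order in $1/\Nt$ they are as small as the statistical errors of the biased
procedure. Spawning, death, and annihilation are left unchanged.

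The results are analytical and concern long runs; no simulations were
performed. Equilibration times and the cost of the additional rounding noise
for $\Nt\ll d$ remain to be measured. The initiator approximation is not
covered, because its propagation step is itself biased. For Hamiltonians with
a sign problem the condition $\Nt>N_*$ is used only to establish
Eq.~\eqref{eq:drift}. It would be valuable to know whether a bound of this
kind already holds near the annihilation plateau.

\appendix

\section{Shift dynamics for stoquastic Hamiltonians}\label{app:global}

We prove that $\limsup s_n\le0$ almost surely in case (A), for any $\Nt\ge1$.
All walkers are positive, so $u_n\le1$, and the shift rises by at most
$\zeta_n/\dt$ per step. Fix $\epsilon>0$ with
$S_\epsilon\equiv E_0+\epsilon<\min(E_K,S_+)$.

Starting from the state at step $n$, consider an auxiliary run, marked by
hats, that propagates with $\max(S,S_\epsilon)$ in place of its shift $S$.
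With the same random numbers it agrees with the actual run until the shift
first falls below $S_\epsilon$. The matrix $\mA=1+\dt(S_\epsilon-\mK)$ is
entrywise nonnegative and has spectral radius below one. Because
$\hat\vx\ge0$, induction on $j$ gives the entrywise bound
\[
\EE_n\hat\vx_{n+j}\ge\mA^j\vx_n+\mathbf z_j,\qquad
\mathbf z_j=-\dt\sum_{l<j}\mA^l\vb .
\]
As $\vb\le0$, the reference row of Eq.~\eqref{eq:master} implies
\[
\EE_n\hat u_{n+j}\le\dt(H_{00}-S_\epsilon+\vb\T\mathbf z_j)
+\dt\,\vb\T\mA^j\vx_n .
\]
The first term tends to $\dt F(S_\epsilon)<0$, with $F$ from
Eq.~\eqref{eq:F}. By irreducibility, all entries of $\sum_{j<k}\vb\T\mA^j$ are
strictly negative for $k\ge d$. We can therefore fix $k$ and constants
$0<\kappa\le1\le C_k$, independent of $n$ and of the state, such that
$W=\sum_{j<k}\hat u_{n+j}$ satisfies
\begin{equation}\label{eq:W}
\EE_nW\le-1-\kappa\|\vx_n\|,\qquad -C_k\|\va_n\|\le W\le k .
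\end{equation}

The negative mean survives truncation. By Eq.~\eqref{eq:W}, the event
$W\le-\kappa\|\va_n\|/2$ has conditional probability at least
$\rho=\kappa/(2C_k)$. Put $B_0=(k+1)/\rho$ and $W'=\max(W,-B_0/\rho)$. If
$\kappa\|\va_n\|/2\ge B_0$, then $\EE_nW'\le k-\rho B_0=-1$. Otherwise
$C_k\|\va_n\|<B_0/\rho$, and $W'=W$. In both cases
\begin{equation}\label{eq:Wp}
\EE_nW'\le-1,\qquad |W'|\le C .
\end{equation}

Let $n$ be so large that $k\zeta_n/\dt\le\epsilon$, and suppose that
$s_n>2\epsilon$. If the shift falls below $S_\epsilon$ during the next $k$
steps, then $s_{n+k}\le2\epsilon$. If it does not, the two runs agree and the
projection can only lower the shift. Since $1-u_{n+j}\ge0$, we then have
\[
\dt(s_{n+k}-s_n)\le\sum_{j<k}\zeta_{n+j}u_{n+j}
\le\zeta_{n+k}W+k(\zeta_n-\zeta_{n+k}).
\]
In either event,
\[
s_{n+k}\le\max\{2\epsilon,\ s_n+\zeta_{n+k}W'/\dt+C\zeta_n^2\}.
\]
The function $\Phi(s)=[\max(s-2\epsilon,0)]^2$ is nondecreasing and obeys
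$\Phi(s+z)\le\Phi(s)+2z\sqrt{\Phi(s)}+z^2$. With Eq.~\eqref{eq:Wp} we obtain
\begin{equation}
\EE_n\Phi(s_{n+k})\le\Phi(s_n)-\frac{2\zeta_{n+k}}{\dt}\sqrt{\Phi(s_n)}
+C\zeta_n^2 .
\end{equation}
This also holds for $s_n\le2\epsilon$, where
$\Phi(s_{n+k})\le(k\zeta_n/\dt)^2$.

Apply the supermartingale convergence theorem along multiples of $k$. It shows
that $\Phi(s_{jk})$ converges and that
$\sum_j\zeta_{(j+1)k}\sqrt{\Phi(s_{jk})}<\infty$. Since
$\sum_j\zeta_{jk}=\infty$, the limit is zero. The possible rise of the shift
within a block tends to zero, so $\limsup s_n\le2\epsilon$. Letting
$\epsilon\to0$ along a sequence completes the proof.

\section{Nonlinear averages and general observables}\label{app:ergodic}

Assume $S_+<E_K$ and $q$-stability for some $q>1$. Let $P_S$ be the transition
kernel of $\va_n$ at shift $S$. At $S=E_0$ each non-reference walker dies with
probability at least $\dt(E_K-E_0)$, and each walker fails to spawn with a
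probability bounded away from zero. From every state, $P_{E_0}$ therefore
leads to $\ve_0$ with a probability bounded away from zero. By Doeblin's
theorem it has a unique stationary law $\pi$, which is approached at a uniform
geometric rate. Equation~\eqref{eq:drift} gives $\EE_\pi\|\va\|^q<\infty$.

For bounded $f$, the function $\hat f=\sum_{j\ge0}(P_{E_0}^jf-\EE_\pi f)$ is
bounded and satisfies $f-\EE_\pi f=\hat f-P_{E_0}\hat f$. The shift affects
only death and cloning, so $P_S$ and $P_{E_0}$ differ by at most
$\Nt\dt|S-E_0|$ in total variation. Hence
\[
f(\va_n)-\EE_\pi f=\hat f(\va_n)-\EE_n\hat f(\va_{n+1})+O(|s_n|).
\]
The right side is the sum of a telescoping term, a bounded martingale
difference, and a term that tends to zero. Thus
$\overline{f(\va)}\to\EE_\pi f$ almost surely. By truncation and the moment
bounds, convergence in probability extends to all $f$ with
$|f|\le C\|\va\|^{q'}$ and $q'<q$.

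For $q>2$ this covers $f=\bm\Sigma(\cdot,E_0)$. By Eq.~\eqref{eq:cov},
$\bm\Sigma(\va_n,S_n)$ differs from $\bm\Sigma(\va_n,E_0)$ by at most
$C|s_n|\|\va_n\|^2$, whose mean tends to zero. This proves the convergence to
Eq.~\eqref{eq:SigmaN}.

The same argument applies to a pair of independent runs $\va_n$ and $\va_n'$.
The frozen pair has the stationary law $\pi\otimes\pi$, and
$\|\va_n\|\|\va_n'\|$ has bounded $q$th moments by independence. Averaging
Eq.~\eqref{eq:frozen} shows that $\EE_\pi\va=\bm\psi$. For any matrix
$\mathbf O$ we conclude that
\begin{equation}
\frac{\overline{\va\T\mathbf O\va'}}{\overline{\va\T\va'}}\to
\frac{\bm\psi\T\mathbf O\bm\psi}{\bm\psi\T\bm\psi}
\end{equation}
in probability. With the reduction of case (A) to case (B), this holds under
the hypotheses of Theorem~\ref{thm:exact}. Replica estimates of ground state
expectation values are therefore free of population control bias as well.

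\end{document}
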